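\documentclass[11pt, reqno]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bL}{\mathbb L}\newcommand{\bZ}{\mathbb Z}\newcommand{\Gm}{\mathbb G_m}
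\newcommand{\Cyc}{\mathfrak C_\ast}\newcommand{\Uloc}{\mathcal U_{\mathrm{loc}}}
\newcommand{\cl}{\mathrm{cl}}\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\QC}{QC}\DeclareMathOperator{\DCoh}{DCoh}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tot}{tot}\DeclareMathOperator{\spf}{sf}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\uHom}{\underline{Hom}}

\title{Non-abelian localization on singular stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Halpern-Leistner's non-abelian localization theorem compares $K_0$ of a category of highest weight cycles on a $\Theta$-stratified derived stack with the corresponding group for the centers of the strata. It assumes that the stack is quasi-compact, has finite cohomological dimension, and has a perfect cotangent complex. We show that a restriction functor identifies all additive invariants of the two categories without any of these assumptions. The localization formula needs only that each positive weight summand of the cotangent complex along the centers be perfect, and over a field this condition is also necessary. We then prove a localization theorem that allows arbitrary singularities: pushforward from the centers induces an isomorphism on the $K$-theory spectra, and even on the localizing motives, of completed categories of coherent complexes. This gives index and wall-crossing formulas for all coherent complexes.
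\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y$ be a projective scheme over a field, with a linearizable $\Gm$-action. When $Y$ is smooth, the $K$-theoretic localization theorem, which goes back to Atiyah and Segal \cite{AS}, has two parts:
\begin{enumerate}[label=(\Alph*)]
\item pushforward from the fixed locus is an isomorphism on equivariant $K$-theory once the elements $1-q^n$ of the representation ring are inverted;
\item the inverse is restriction, divided by the Euler class of the normal bundle.
\end{enumerate}
The two parts behave differently when $Y$ is singular. Part (B) needs a substitute for the normal bundle, such as the one supplied by a perfect obstruction theory \cite{GP, AKLPR}. Part (A) needs nothing. Following work of Baum, Fulton and Quart \cite{BFQ}, Thomason \cite{Th} proved it for the $K$-theory of coherent sheaves on any $Y$, and in every degree.

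Non-abelian localization replaces $Y/\Gm$ by a stack $\cX$ with a $\Theta$-stratification, and the fixed locus by the centers of the strata. For smooth quotient stacks the index formula is due to Teleman and Woodward \cite{TW}, after the cohomological formula of Jeffrey and Kirwan \cite{JK}. Halpern-Leistner extended it to quasi-smooth stacks \cite{HL15, HL25}, and in that form it underlies the wall-crossing results of Karpov and Moreira \cite{KM25, KM26}. The strongest version that we know of is \cite[Thm.~3.15]{HL25}. It gives analogues of (A) and (B) for $K_0$ of a category of highest weight cycles, provided that $\cX$ is quasi-compact, has finite cohomological dimension, and has a perfect cotangent complex. For a classical scheme over a field, the last condition forces complete intersection singularities \cite{Av}. So this theorem does not provide a non-abelian counterpart of Thomason's.

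In this paper we do the following.
\begin{itemize}
\item We find the exact range of the theorem of \cite{HL25} over a field, or any Jacobson base scheme. In that range we prove it for all additive invariants, with infinitely many strata allowed and no bound on cohomological dimension (Theorem~\ref{T:A}).
\item We prove a non-abelian localization theorem for coherent complexes with no condition on the singularities. It holds for higher $K$-theory and for every other finitary localizing invariant (Theorem~\ref{T:B}).
\item We deduce index and wall-crossing formulas for arbitrary coherent complexes, with local terms that are computed on the underlying classical stacks (Section~\ref{S:applications}).
\end{itemize}

\subsection{Statements of main results}

We work under the standing assumptions of \cite[Hyp.~1.7]{HL25}, and we do not impose \cite[Hyp.~1.8]{HL25}.

\begin{hyp}\label{H}
$\rho:\cX\to\cB$ is a morphism of algebraic derived $1$-stacks over a noetherian algebraic derived stack $\cR$. Both are quasi-separated and locally almost of finite presentation over $\cR$, with relative inertia that is separated with affine fibers, and $\cB$ is quasi-compact. We are given a $\Theta$-stratification $\cX=\bigcup_\alpha\cS_\alpha$ relative to $\cB$ \cite[Def.~2.3]{HL25}. It is indexed by a finite or infinite initial segment of $\mathbb N$, and each open substack $\cX_{\le\alpha}$ is quasi-compact.
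\end{hyp}

The semistable locus counts as a stratum that is its own center. Let $\cS$ and $\cZ$ be the disjoint unions of the strata and of their centers. There are morphisms
\[
\spf:\cZ\to\cS,\qquad \gr:\cS\to\cZ,\qquad \ev_1:\cS\to\cX,\qquad \tot=\ev_1\circ\spf,
\]
with $\gr\circ\spf\cong\id$. A complex $E$ on $\cZ$ is the direct sum of its weight summands $E^w$. Put
\[
\bL^w=(\tot^\ast\bL_{\cX/\cR})^w,\qquad \bL^+=\bigoplus_{w>0}\bL^w,\qquad \bL^-=\bigoplus_{w<0}\bL^w .
\]

A \emph{cycle} is a complex $F\in\QC(\cX)$ such that $\rho_\ast(F\otimes P)\in\DCoh(\cB)$ for all perfect $P$. The category of cycles is denoted $\Cyc(\cX/\cB)$. The category $\Cyc(\cX/\cB)^{<\infty}$ of \emph{highest weight cycles} of \cite[Defs.~3.12, 3.24]{HL25} consists of the highest weight complexes (see \S\ref{S:reduction}) whose $!$-restriction to each stratum is a cycle. We compare it with the centers by means of the functor
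\[
r:=\gr_\ast\circ\ev_1^!:\QC(\cX)\to\QC(\cZ).
\]
The condition on the singularities that matters for this category is
\begin{equation}\tag{P}\label{P}
\bL^w\text{ is perfect for each }w>0.
\end{equation}
It says nothing about the weights $w\le0$, and it allows infinitely many $\bL^w$ to be nonzero. The two halves of the Euler class are represented by
\[
\epsilon^+:=\bigoplus_{d,n\ge0}\big(\Sym^n(\bL^+[1])^d\big)^\vee,\qquad \epsilon^-:=\bigoplus_{n\ge0}\Sym^n(\bL^-[1]).
\]

An exact functor $f:\cA\to\cA'$ has a class $[f]\in K_0(\Fun^{\mathrm{ex}}(\cA,\cA'))$. It is a \emph{universal $K$-equivalence} if there is an exact $g$ with $[gf]=[\id]$ and $[fg]=[\id]$. An identity between such classes holds after applying any additive invariant. In particular, a universal $K$-equivalence induces an equivalence of $K$-theory spectra.

\begin{thm}[Theorem~\ref{T:cycles} and Proposition~\ref{P:necessary}]\label{T:A}
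Assume Hypothesis~\ref{H}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $r:\Cyc(\cX/\cB)^{<\infty}\to\Cyc(\cZ/\cB)^{<\infty}$ is a universal $K$-equivalence.
\item If \eqref{P} holds, then $\tot_\ast$ preserves highest weight cycles and is a universal $K$-equivalence, and
\[
[\id]=[\tot_\ast]\cdot(\epsilon^+)^{-1}\cdot[r].
\]
\item If $\cB$ is a Jacobson scheme and $\tot_\ast$ preserves highest weight cycles, then \eqref{P} holds.
\end{enumerate}
\end{thm}

This contains \cite[Thm.~3.15]{HL25}; see Remark~\ref{R:compare}. Condition \eqref{P} holds for every cone, but it can fail for a fat point (\S\ref{S:examples}). By part (3), a pushforward theorem for all stacks therefore needs a different category. In \S\ref{S:completion} and \S\ref{S:coherent} we define a completion $\DCoh(\cX)^\wedge\subset\QC(\cX)$ of the category of coherent complexes with respect to the weights along the strata. On the centers, $\DCoh(\cZ)^\wedge$ consists of the highest weight complexes $E$ with every $E^w|_{\cZ_\alpha}$ in $\DCoh(\cZ_\alpha)$.

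\begin{thm}[Theorem~\ref{T:coherent}]\label{T:B}
Assume only Hypothesis~\ref{H}. Then
\[
\tot_\ast:\DCoh(\cZ)^\wedge\to\DCoh(\cX)^\wedge
\]
induces an isomorphism on every finitary localizing invariant, and in particular on nonconnective $K$-theory. If $\cX$ is quasi-compact, then every $F\in\DCoh(\cX)$ lies in $\DCoh(\cX)^\wedge$, and $[F]=\sum_\alpha(\tot_\alpha)_\ast\lambda_\alpha(F)$ in $K_0(\DCoh(\cX)^\wedge)$, where
\begin{equation}\label{E:lambda}
\lambda_\alpha(F)=\sum_j(-1)^j\sum_{n\ge0}\Big[\gr_\ast\big(\cH^j_\alpha[\cI_\alpha^{n+1}]\,/\,\cH^j_\alpha[\cI_\alpha^{n}]\big)\Big].
\end{equation}
Here $\cH^j_\alpha$ is the $j$-th local cohomology sheaf of $F|_{\cX_{\le\alpha}}$ along $\cS_\alpha$, $\cI_\alpha$ is the ideal of $\cS_\alpha^\cl$ in $\cX^\cl_{\le\alpha}$, and $M[\cI^n]$ is the subsheaf of $M$ killed by $\cI^n$.
\end{thm}

For $\cX$ quasi-compact and $n\ge0$, the theorem of the heart \cite{Ba} and the compatibility of $K$-theory with products \cite{KW} turn this into
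\[
K_n(\DCoh(\cX)^\wedge)\cong\bigoplus_\alpha\Big(\prod_{w<0}G_n(\cZ_\alpha^\cl)^w\oplus\bigoplus_{w\ge0}G_n(\cZ_\alpha^\cl)^w\Big),
\]
where $G_n(-)^w$ is the $K$-theory of coherent sheaves of weight $w$.

The proof in \cite{HL25} filters a complex by its baric truncations. When the cotangent complex is not perfect, these truncations need not preserve cycles or bounded complexes. We use two replacements, both suggested by the theory of highest weight categories \cite{CPS}. For Theorem~\ref{T:A} we use the filtration by costandard objects, which always preserves highest weight cycles. For Theorem~\ref{T:B} we give up functorial filtrations of objects. Instead we filter the category by highest weight, and show that the successive \emph{Verdier quotients} are categories of coherent complexes on the derived center. We pass to the limit using the theorem of Ramzi, Sosnilo and Winges \cite{RSW}, which rests on work of Efimov \cite{Ef}, that the universal localizing invariant preserves countable products. The Eilenberg swindles that appear throughout are adapted from \cite[Lems.~2.18, 2.19]{HL25}.

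\begin{rem}
When \eqref{P} fails, our pushforward theorem concerns coherent complexes and localizing invariants. We do not know whether it holds for all additive invariants. Nor do we know whether some other category of cycles on $\cX$ has the $K$-theory of all of $\Cyc(\cZ/\cB)^{<\infty}$ via $\tot_\ast$. Neither is needed for the index formula.
\end{rem}

\subsection{Notation}

Our conventions on derived stacks are those of \cite{HL25}. Functors are derived, and a sheaf is an object of the heart of $\QC$. The truncations $\tau_{\le N}$ and the sheaves $H_j$ are indexed homologically. $\DCoh$ is the category of bounded complexes with coherent homology. The functor $f_\ast$ is the right adjoint of $f^\ast$, and for a closed immersion $i$, $i^!$ is the right adjoint of $i_\ast$. We also write $\rho$ for the structure morphisms of $\cS$ and $\cZ$. Categories of cycles are regarded as small by enlarging the universe if necessary. We often use that $K_0$ commutes with arbitrary products of stable $\infty$-categories \cite{KW}.

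\section{Weight filtrations along a \texorpdfstring{$\Theta$}{Theta}-stratum}\label{S:stratum}

In this section $\cX$ is quasi-compact, and $i=\ev_1:\cS\hookrightarrow\cX$ is a single closed $\Theta$-stratum relative to $\cB$, with center $\cZ$. Let $\cQ=\QC_\cS(\cX)$ be the category of complexes supported on $\cS$. Since $\cS$ is a $\Theta$-stratum in itself, everything below also applies with $\cX$ replaced by $\cS$.

\subsection{A review of the baric structure}

We use the following facts from \cite[Props.~1.1.2, 1.7.2]{HL21} and \cite[\S2]{HL25}. None of them requires a perfect cotangent complex or finite cohomological dimension.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:baric} Each of $\QC(\cZ)$, $\QC(\cS)$ and $\cQ$ has a baric structure, that is, nested semiorthogonal decompositions $\langle(-)^{<w},(-)^{\ge w}\rangle$ for $w\in\bZ$, with exact triangles $\beta^{\ge w}F\to F\to\beta^{<w}F$. On $\cZ$ it is given by the weight decomposition. The truncation functors preserve colimits. They commute with $i_\ast$ and with pullback along $\Theta$-equivariant morphisms of strata, in particular with $\gr^\ast$ and $\spf^\ast$. On $\cS$ they preserve perfect complexes.
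\item\label{F:pure} Write $(-)^{\le w}=(-)^{<w+1}$ and $(-)^w=(-)^{\le w}\cap(-)^{\ge w}$. Then $\gr^\ast:\QC(\cZ)^w\to\QC(\cS)^w$ and $i_\ast:\QC(\cS)^w\to\cQ^w$ are equivalences \cite[Lem.~2.4]{HL25}.
\item\label{F:homology} An object of $\cQ$ lies in $\cQ^{<w}$ if and only if all of its homology sheaves do.
\item\label{F:cotangent} $\spf^\ast\bL_{\cS/\cX}\cong\bL^+[1]$ and $\bL_{\cZ/\cS}\cong\bL^-[1]$ \cite[Lem.~2.2]{HL25}. Both complexes are connective and almost perfect.
\item\label{F:center} For $E\in\QC(\cZ)^v$ and $d\ge0$, the complex $(\spf^\ast\spf_\ast E)^{v-d}$ has a finite filtration, functorial in $E$, with graded pieces $\Sym^n(\bL^-[1])^{-d}\otimes E$ for $0\le n\le d$ \cite[Thm.~2.12]{HL25}.
\item\label{F:base} The morphism $\cS\to\cB$ factors through $\gr$, and complexes on $\cZ$ pulled back from $\cB$ have weight $0$. Hence $\rho_\ast E\cong\rho_\ast E^0$ for $E\in\QC(\cZ)$.
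\end{enumerate}

We write $(-)^{<\infty}=\bigcup_w(-)^{<w}$. Call an exact functor \emph{non-increasing} if it preserves $(-)^{<w}$ for every $w$. By \ref{F:baric} and adjunction, $i^!$, $\gr_\ast$, $\spf_\ast$ and $\tot_\ast$ are non-increasing. The morphism $\spf$ has a retraction, so it is representable. It is also quasi-compact and quasi-separated. Thus $\spf_\ast$ and $\tot_\ast$ preserve colimits and homologically bounded complexes.

\subsection{Charts and weight spaces}

Let $A$ be a $\bZ$-graded simplicial commutative ring, and let $I_+\subset\pi_0A$ be the ideal generated by the elements of positive weight. The stack $\cV=\Spec(A)/\Gm$ has a tautological $\Theta$-stratum $\cS_A=\Spec(A')/\Gm$, where $A'$ is concentrated in weights $\le0$ and $\pi_0A'=\pi_0A/I_+$. Its center is $\cZ_A=\Spec(A'_0)\times B\Gm$.

A \emph{chart} is a smooth morphism $p:\cV\to\cX$ whose image contains $\cS$, and which induces a $\Theta$-equivariant morphism $\cS_A\to\cS$ and an isomorphism $\cS_A\cong\cS\times_\cX\cV$. The morphism $\cZ_A\to\cZ$ is then smooth and surjective.

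Charts exist. For $\cX^\cl$ this is the local structure theorem for $\Theta$-strata \cite[\S1]{AHHR}. (We do not ask $p$ to be representable, so the action can be rescaled, or taken to be trivial, to match the cocharacter of $\cS$.) As in \cite[\S1]{HL21}, a classical chart lifts to a smooth morphism $\Spec(A)/\Gm\to\cX$, because its source has no higher quasi-coherent cohomology. The lift is a chart, since $\cS_A\to\cS\times_\cX\cV$ is a morphism of smooth $\cS$-stacks that is an isomorphism on classical truncations.

Fix a chart, and write $F_w$ for the weight $w$ part of the graded $A$-module $p^\ast F$. Because $\pi_0A$ is noetherian, $\Lambda:=(\pi_0A)_0$ is noetherian and $\pi_0A$ is a finitely generated $\Lambda$-algebra. Moreover, finitely generated graded $\pi_0A$-modules have finitely generated weight spaces over $\Lambda$. Let $\cI$ be the ideal of $\cS^\cl$ in $\cX^\cl$.

\begin{lem}\label{L:weights}
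An object $F\in\cQ$ lies in $\cQ^{<w}$ if and only if $F_v=0$ for all $v\ge w$.
\end{lem}
\begin{proof}
The category $\QC(\cS_A)^{\ge w}$ is generated by free modules on generators of weight $\ge w$, so $\QC(\cS_A)^{<w}$ consists of the modules of weight $<w$. Applying \ref{F:baric} to the cover $\cS_A\to\cS$ proves the lemma for objects of the form $i_\ast G$.

In general, \ref{F:homology} lets us assume that $F$ is a sheaf $M$. If $p^\ast M$ has weights $<w$, then so do the sheaves $M[\cI^{n+1}]/M[\cI^n]$, which come from $\cS$. Hence they lie in $\cQ^{<w}$, and so does $M=\bigcup_nM[\cI^n]$. Conversely, let $M\in\cQ^{<w}$. Then $i^!M\in\QC(\cS)^{<w}$, so $M[\cI]=H_0(i_\ast i^!M)$ has weights $<w$. A nonzero homogeneous element of $p^\ast M$ is killed by a power of $I_+$. Multiplying it by elements of positive weight gives a nonzero element killed by $I_+$, so its weight is $<w$.
\end{proof}

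\subsection{Standard and costandard complexes}

Let $\Delta=i_\ast\gr^\ast:\QC(\cZ)\to\cQ$. Its right adjoint is $r=\gr_\ast i^!$. We write $r^w$ for the weight $w$ summand of $r$. Call a direct sum in $\cQ$ \emph{convergent} if, for each $w$, all but finitely many of its terms lie in $\cQ^{<w}$.

\begin{lem}\label{L:top}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $r^w\Delta\cong\id$ on $\QC(\cZ)^w$, and $\Delta r^w\cong\beta^{\ge w}$ on $\cQ^{\le w}$. The functor $r^w:\cQ^{\le w}\to\QC(\cZ)^w$ preserves colimits and has kernel $\cQ^{<w}$.
\item For $F\in\cQ^{\le w}$ we have $F_w\cong(r^wF)|_{\cZ_A}$.
\item $r$ is conservative on $\cQ^{<\infty}$ and commutes with convergent sums.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\Delta$ maps $\QC(\cZ)^w$ into $\cQ^{\ge w}$, the functor $r^w$ kills $\cQ^{<w}$. On $\cQ^{\le w}$ it is therefore the composition of $\beta^{\ge w}$ with the inverse of the equivalence in \ref{F:pure}. This proves (1). For (2), Lemma~\ref{L:weights} gives $F_w\cong(\Delta r^wF)_w$, and $p^\ast\Delta E\cong A'\otimes_{A'_0}E|_{\cZ_A}$. For (3), if $F\in\cQ^{<\infty}$ and $rF=0$, then (1) shows that $F$ lies in every $\cQ^{<w}$, so $F=0$ by Lemma~\ref{L:weights}. Finally, $r^w$ kills the sum of all but finitely many terms of a convergent sum.
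\end{proof}

The graded pieces of the baric filtration are the \emph{standard} complexes $\Delta E$. There is a second filtration, in which the low weights come first. The subcategory $\cQ^{\le w}$ is presentable and closed under colimits, so its inclusion in $\cQ$ has a right adjoint $\gamma^{\le w}$. Put
\[
\gamma^w=\cofib(\gamma^{\le w-1}\to\gamma^{\le w}),\qquad\gamma^{\ge w}=\cofib(\gamma^{\le w-1}\to\id).
\]
By Lemma~\ref{L:top}(1), $r^w|_{\cQ^{\le w}}$ has a right adjoint $\nabla_w:\QC(\cZ)^w\to\cQ^{\le w}$. We call the $\nabla_wE$ \emph{costandard} complexes. All of these functors are non-increasing.

\begin{prop}\label{P:costandard}
We have $r\gamma^{\le w}\cong\bigoplus_{u\le w}r^u$, $\;r\nabla_w\cong\id$, and $\gamma^w\cong\nabla_wr^w$.
\end{prop}
\begin{proof}
For $u>w$ the functor $r^u$ kills $\cQ^{\le w}$. Let $u\le w$ and $E'\in\QC(\cZ)^u$. Then $\Delta E'\in\cQ^{\le w}$, so $\Map(\Delta E',\gamma^{\le w}F)\cong\Map(\Delta E',F)$. This gives the first formula. Likewise
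\[
\Map(E',r^u\nabla_wE)\cong\Map(r^w\Delta E',E),
\]
and $r^w\Delta E'$ is $E'$ if $u=w$ and $0$ if $u<w$. This gives the second formula. It follows that the unit $\gamma^wF\to\nabla_wr^w\gamma^wF\cong\nabla_wr^wF$ becomes an isomorphism after applying $r$. By Lemma~\ref{L:top}(3) it is an isomorphism.
\end{proof}

\subsection{The self-intersection of a stratum}

The next result is a variant of \cite[Prop.~2.11]{HL25}. By filtering the left adjoint, we avoid assuming either that $E$ is bounded or that $\bL_{\cS/\cX}$ is perfect.

\begin{prop}\label{P:self}
For $E\in\QC(\cZ)^v$ and $d\ge0$, the complex $r^{v-d}\tot_\ast E$ has a finite filtration, functorial in $E$, with graded pieces
\[
\uHom\big(\Sym^n(\bL^+[1])^d,\,E\big),\qquad 0\le n\le d.
\]
In particular $r^v\tot_\ast E\cong E$.
\end{prop}
\begin{proof}
Let $\cY=\cS\times_\cX\cS$, with projections $p_1,p_2$ and diagonal $\delta$. Then $i^\ast i_\ast\cong p_{1\ast}p_2^\ast$, and $\delta$ is a closed immersion with $\bL_{\cS/\cY}[-1]\cong\bL_{\cS/\cX}$. The derived infinitesimal neighborhoods of $\delta$ \cite[App.~A]{HL21} give a filtration $\cdots\to J_2\to J_1\to J_0=\cO_\cY$ with $J_n/J_{n+1}\cong\delta_\ast\Sym^n(\bL_{\cS/\cX})$. Since $\delta$ has a retraction and is an isomorphism on classical truncations, $J_1$ is $1$-connective. Quillen's convergence theorem \cite[Thm.~6.12]{Qu} says that its derived power $J_n$ is then $n$-connective.

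Define endofunctors of $\QC(\cZ)$ by
\[
\Phi_n(E')=\spf^\ast p_{1\ast}(J_n\otimes p_2^\ast\gr^\ast E').
\]
They preserve colimits, and $\Phi_n$ raises connectivity by at least $n$. We have $\Phi_0\cong\tot^\ast\Delta$, and $\Phi_n/\Phi_{n+1}\cong\Sym^n(\bL^+[1])\otimes(-)$ by \ref{F:cotangent}.

Let $E'$ have weight $v-d$. As $\Sym^n(\bL^+[1])$ has weights $\ge n$, the summand $\Phi_n(E')^v$ is independent of $n$ for $n>d$. If $E'$ is bounded below, this summand is infinitely connective, hence zero. Taking colimits, it is zero for every $E'$. Thus the functor $(\tot^\ast\Delta(-))^v:\QC(\cZ)^{v-d}\to\QC(\cZ)^v$ has a finite filtration by colimit-preserving functors, with graded pieces $\Sym^n(\bL^+[1])^d\otimes(-)$. Its right adjoint is $r^{v-d}\tot_\ast$, and the result follows by passing to right adjoints.
\end{proof}

We will combine this with the finite decomposition
\begin{equation}\label{E:sym}
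\Sym^n(\bL^+[1])^d\cong\bigoplus_{\sum n_a=n,\ \sum an_a=d}\ \bigotimes_{a\ge1}\Sym^{n_a}(\bL^a[1]).
\end{equation}
It shows that the left side is perfect if $\bL^1,\dots,\bL^d$ are, and that for $n\ge2$ it involves only $\bL^1,\dots,\bL^{d-1}$. There is a similar decomposition for $\bL^-$.

\subsection{Completion of the category of coherent complexes}\label{S:completion}

\begin{defn}
Let $\cC=\DCoh_\cS(\cX)^\wedge$ be the full subcategory of those $F\in\cQ$ such that for every $w$ there is a $G\in\DCoh(\cX)\cap\cQ$ with $\beta^{\ge w}F\cong\beta^{\ge w}G$. Put $\cC^{\le w}=\cC\cap\cQ^{\le w}$ and $\cC^{<w}=\cC\cap\cQ^{<w}$.
\end{defn}

Unlike the baric completion of \cite[Def.~2.14]{HL25}, this does not ask that $\beta^{\ge w}F$ itself be bounded.

\begin{lem}\label{L:criterion}
An object $F\in\cQ$ lies in $\cC$ if and only if $F_w=0$ for $w\gg0$ and the $\Lambda$-module $\bigoplus_jH_j(F_w)$ is finitely generated for every $w$. In particular, $\cC$ is a thick subcategory of $\cQ^{<\infty}$ that is closed under convergent sums and homological truncations.
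\end{lem}
\begin{proof}
The condition holds for $G\in\DCoh(\cX)\cap\cQ$, because a finitely generated graded module killed by a power of $I_+$ has weights bounded above. Since $F_v\cong(\beta^{\ge w}F)_v$ for $v\ge w$, it holds for every $F\in\cC$.

For the converse, call $F\in\cQ^{<\infty}$ \emph{weightwise almost perfect} if each $F_w$ is homologically bounded below with finitely generated homology modules. Suppose such an $F$ lies in $\cQ^{\le v}$. By Lemma~\ref{L:top}, $r^vF$ is almost perfect, and hence so is $\beta^{\ge v}F\cong\Delta r^vF$. Therefore $\beta^{<v}F$ is again weightwise almost perfect. By induction, $G'=\beta^{\ge w}F$ is almost perfect for every $w$. If $F$ satisfies the condition of the lemma, then $\tau_{>N}G'\in\cQ^{<w}$ for $N\gg0$ by Lemma~\ref{L:weights}, and we can take $G=\tau_{\le N}G'$.
\end{proof}

\begin{lem}\label{L:members}
The functor $R\Gamma_\cS$ maps $\DCoh(\cX)$ to $\cC$, and $\tot_\ast$ maps $\DCoh(\cZ)^v$ to $\cC^{\le v}$.
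\end{lem}
\begin{proof}
The first claim follows from Serre's argument for finiteness of cohomology. Write $\pi_0A$ as a quotient of $T=\Lambda[x_1,\dots,x_a,y_1,\dots,y_b]$, where the $x$'s have positive weights and the $y$'s have negative weights. By Lemma~\ref{L:criterion}, it suffices to show that for a finitely generated graded $T$-module $M$, each $H^j_{(x)}(M)$ has finitely generated weight spaces that vanish in high weight. These modules are zero unless $0\le j\le a$. For $M=T$ the only nonzero one is $(x_1\cdots x_a)^{-1}\Lambda[x_1^{-1},\dots,x_a^{-1},y_1,\dots,y_b]$, for which the claim is clear. In general, write $M=T'/M'$ with $T'$ finite free. The claim follows by descending induction on $j$ from the exact sequence $H^j_{(x)}(T')\to H^j_{(x)}(M)\to H^{j+1}_{(x)}(M')$.

Now let $E\in\DCoh(\cZ)^v$. Then $\tot_\ast E$ is bounded and lies in $\cQ^{\le v}$. By \ref{F:baric} and \ref{F:pure}, $\beta^{\ge w}\tot_\ast E$ is a finite extension of the complexes $\Delta((\spf^\ast\spf_\ast E)^u)$ for $w\le u\le v$. These are almost perfect by \ref{F:center}. So each $(\tot_\ast E)_w$ has finitely generated homology, and Lemma~\ref{L:criterion} applies.
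\end{proof}

In general neither $\Delta$ nor $\nabla_w$ takes coherent complexes to $\cC$. The following proposition replaces the semiorthogonal decompositions that they would provide.

\begin{prop}\label{P:quotient}
The functor $r^w$ induces an equivalence $\cC^{\le w}/\cC^{<w}\cong\DCoh(\cZ)^w$, with inverse $\tot_\ast$.
\end{prop}
\begin{proof}
By Lemmas~\ref{L:top} and \ref{L:criterion}, $r^w$ maps $\cC^{\le w}$ to $\DCoh(\cZ)^w$ with kernel $\cC^{<w}$. So the induced functor $\bar r$ on the Verdier quotient is conservative. It has the section $\tot_\ast$, by Lemma~\ref{L:members} and Proposition~\ref{P:self}.

We claim that for $F\in\cC^{\le w}$, every morphism $E\to r^wF$ in $\DCoh(\cZ)^w$ is isomorphic to the image of a morphism $G\to F$ in $\cC^{\le w}$. Let $C$ be the cofiber of the adjoint morphism $\Delta E\to F$. It lies in $\cQ^{\le w}$ and is weightwise almost perfect, so $\tau_{\le N}C\in\cC^{\le w}$ for all $N$. The complex $r^wC\cong\cofib(E\to r^wF)$ is bounded, and hence so is $C_w$. For $N\gg0$ we therefore have $\tau_{>N}C\in\cQ^{<w}$, so that $r^wC\cong r^w\tau_{\le N}C$. Then
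\[
G=\fib(F\to\tau_{\le N}C)
\]
lies in $\cC^{\le w}$, and $r^wG\cong\fib(r^wF\to r^wC)\cong E$ over $r^wF$. This proves the claim.

Given $\phi:r^wF\to r^wF'$, apply the claim to $(\id,\phi):r^wF\to r^w(F\oplus F')$. We obtain a roof $F\leftarrow G\to F'$ whose left arrow is invertible in the quotient and whose image is $\phi$. Thus $\bar r$ is full on homotopy categories.

Finally, a full and conservative exact functor is faithful. Indeed, suppose $\bar r(f)=0$, and let $g$ be the map from the target of $f$ to its cofiber. Then $\bar r(g)$ has a retraction, which we can write as $\bar r(h)$. By conservativity $hg$ is invertible, and $gf=0$ gives $f=0$.
\end{proof}

\begin{cor}\label{C:generation}
For every $w$, the category $\cC$ is generated under shifts and cofibers by $\cC^{<w}$ and the objects $\tot_\ast E$ with $E\in\DCoh(\cZ)^v$ and $v\ge w$.
\end{cor}
\begin{proof}
If $F\in\cC^{\le v}$, then $F$ and $\tot_\ast r^vF$ are joined by a roof whose two cofibers lie in $\cC^{<v}$. Now use induction on $v$.
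\end{proof}

\section{The non-abelian localization theorems}

\subsection{Reduction to a single stratum}\label{S:reduction}

We return to Hypothesis~\ref{H}. A subscript $\alpha$ refers to the constructions of Section~\ref{S:stratum} for the stratum $\cS_\alpha\subset\cX_{\le\alpha}$. Let $j_\alpha:\cX_{\le\alpha}\to\cX$ be the inclusion, and define
\[
\Gamma:\QC(\cX)\rightleftarrows\prod_\alpha\cQ_\alpha:J,\qquad \Gamma_\alpha F=R\Gamma_{\cS_\alpha}(j_\alpha^\ast F),\qquad J((G_\alpha)_\alpha)=\bigoplus_\alpha j_{\alpha\ast}G_\alpha.
\]
Then $r=(\prod r_\alpha)\circ\Gamma$. The morphism $\tot$ is representable, quasi-compact and quasi-separated, so $\tot_\ast$ preserves sums, and $\tot_\ast\cong J\circ\prod(i_\alpha\spf_\alpha)_\ast$.

Fix $m\in\{0,\infty\}$. For full subcategories $\cA_\alpha$ of $\cQ_\alpha^{<\infty}$ or of $\QC(\cZ_\alpha)^{<\infty}$, let $\prod'\cA_\alpha$ be the category of tuples in which all but finitely many entries lie in $(-)^{<m}$. A \emph{highest weight complex} is an $F\in\QC(\cX)$ with $\Gamma F\in\prod'\cQ_\alpha^{<\infty}$.

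The choice of $m$ is irrelevant when $\cX$ is quasi-compact. Otherwise $m=0$ gives the admissibility condition of \cite[Def.~3.24]{HL25}, and $m=\infty$ imposes no condition across the strata. Our results hold for both choices.

The next lemma extends the decomposition of \cite[Lem.~3.18]{HL25} to infinitely many strata.

\begin{lem}\label{L:reduction}
Let $\cA_\alpha\subset\cQ_\alpha^{<\infty}$ be thick subcategories, and let $\cA=\Gamma^{-1}(\prod'\cA_\alpha)$. Then $\Gamma:\cA\to\prod'\cA_\alpha$ is a universal $K$-equivalence with inverse $J$.
\end{lem}
\begin{proof}
Let $G\in\cQ_\alpha$. The complex $j_{\alpha\ast}G$ restricts to zero on $\cX_{\le\alpha-1}$ and has no local cohomology along the later strata. So $\Gamma J\cong\id$.

Put $F_{\ge0}=F$ and $F_{\ge\alpha+1}=\fib(F\to j_{\alpha\ast}j_\alpha^\ast F)$. Summing the triangles $F_{\ge\alpha+1}\to F_{\ge\alpha}\to j_{\alpha\ast}\Gamma_\alpha F$ gives a functorial triangle
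\[
W(F)\to F\oplus W(F)\to J\Gamma F,\qquad W(F)=\bigoplus_{\alpha}F_{\ge\alpha+1}.
\]
Since $\Gamma_\alpha W(F)\cong(\Gamma_\alpha F)^{\oplus\alpha}$, the functor $W$ preserves $\cA$. Hence $[J\Gamma]=[\id]$.
\end{proof}

\subsection{Highest weight cycles}

The proof of Theorem~\ref{T:A} uses very little about cycles, so we give it in a more general form.

\begin{defn}
A \emph{coefficient system} $\cD$ is a collection of thick subcategories $\cD_\alpha^w\subset\QC(\cZ_\alpha)^w$ such that $\Perf(\cZ_\alpha)^v\otimes\cD^w_\alpha\subset\cD_\alpha^{v+w}$. Put
\begin{align*}
\cD(\cZ_\alpha)&=\{E\in\QC(\cZ_\alpha)^{<\infty}\mid E^w\in\cD^w_\alpha\text{ for all }w\},\qquad\cD(\cZ)={\textstyle\prod'}\cD(\cZ_\alpha),\\
\cD(\cX)&=\{\text{highest weight complexes }F\mid rF\in\cD(\cZ)\}.
\end{align*}
\end{defn}

Perfect complexes, coherent complexes, and cycles each define a coefficient system.

\begin{lem}\label{L:cycles}
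For the coefficient system of cycles, $\cD(\cZ)=\Cyc(\cZ/\cB)^{<\infty}$ and $\cD(\cX)=\Cyc(\cX/\cB)^{<\infty}$.
\end{lem}
\begin{proof}
We work on one stratum. A perfect complex $P$ on $\cZ_\alpha$ has finitely many weights, and $\rho_\ast(E\otimes P)\cong\bigoplus_w\rho_\ast(E^w\otimes P^{-w})$ by \ref{F:base}. So $E$ is a cycle if and only if every $E^w$ is.

It remains to see that $G\in\QC(\cS_\alpha)$ is a cycle if and only if $\gr_\ast G$ is. The baric filtration of a perfect complex on $\cS_\alpha$ is finite, because its truncations are perfect and $\spf^\ast$ is conservative on perfect complexes by Nakayama's lemma. Its graded pieces have the form $\gr^\ast P$ with $P$ perfect. Since $P$ is dualizable, \ref{F:base} gives $\rho_\ast(G\otimes\gr^\ast P)\cong\rho_\ast(\gr_\ast G\otimes P)$, and the claim follows.
\end{proof}

\subsubsection*{Statement of the theorem}

The monoidal category $\prod_\alpha\prod_{w\le0}\Perf(\cZ_\alpha)^w$ acts on $\cD(\cZ)$. Its Grothendieck ring is $\prod_\alpha\prod_{w\le0}K_0(\Perf(\cZ_\alpha)^w)$, in which every element with weight $0$ part equal to $1$ is a unit. By \eqref{E:sym}, $\epsilon^+$ defines such a unit when \eqref{P} holds. So does $\epsilon^-$ when $\bL^w$ is perfect for all $w<0$.

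\begin{thm}\label{T:cycles}
Assume Hypothesis~\ref{H}, and let $\cD$ be a coefficient system.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $r:\cD(\cX)\to\cD(\cZ)$ is a universal $K$-equivalence.
\item If \eqref{P} holds, then $\tot_\ast$ maps $\cD(\cZ)$ to $\cD(\cX)$, and $[r\tot_\ast]=\epsilon^+$. Hence $\tot_\ast$ is a universal $K$-equivalence with inverse $(\epsilon^+)^{-1}[r]$.
\item If $\bL^w$ is perfect for all $w\ne0$, then $\spf^\ast\ev_1^!$ maps $\cD(\cX)$ to $\cD(\cZ)$, and $[\spf^\ast\ev_1^!]=\epsilon^-[r]$. Hence
\[
[\id_{\cD(\cX)}]=[\tot_\ast]\cdot(\epsilon^+\epsilon^-)^{-1}\cdot[\spf^\ast\ev_1^!].
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{R:compare}
Suppose $\bL_{\cX/\cR}$ is perfect, and put $D=\det(\bL^+)[\rank\bL^+]$. In the notation of \cite{HL25}, $\tot^\sharp=D\otimes\spf^\ast\ev_1^!$, and the Euler class of the normal complex is $[D]\cdot\epsilon^-\cdot[\Sym((\bL^+)^\vee[1])]$. The last factor equals $\epsilon^+$, because $\Sym^n(M[1])\cong(\wedge^nM)[n]$ and exterior powers of perfect complexes commute with duality. So applying $K_0$ to part (3) recovers \cite[Thm.~3.15]{HL25}.
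\end{rem}

\begin{proof}[Proof of Theorem~\ref{T:cycles}]
By Lemma~\ref{L:reduction} we may replace $\cD(\cX)$ by $\prod'\cA_\alpha$, where $\cA_\alpha=\{F\in\cQ_\alpha^{<\infty}\mid r_\alpha F\in\cD(\cZ_\alpha)\}$. A family of non-increasing functors, one for each $\alpha$, defines a functor between the restricted products. As $K_0$ commutes with products, it suffices to prove each identity for a single $\alpha$, in $K_0$ of the category of non-increasing functors. We drop $\alpha$ from the notation.

(1) Put $\nabla E=\bigoplus_w\nabla_wE^w$. This sum is convergent for $E\in\cD(\cZ)$, so $r\nabla\cong\id$ by Proposition~\ref{P:costandard} and Lemma~\ref{L:top}(3). In particular $\nabla$ maps $\cD(\cZ)$ to $\cA$. Consider the functors
\[
W_-=\bigoplus_{w\le-2}\gamma^{\le w},\qquad W_+=\bigoplus_{w\ge1}\gamma^{\ge w}.
\]
On an object $F\in\cQ^{<\infty}$, the first sum is convergent and the second is finite. By Proposition~\ref{P:costandard}, $r^uW_\pm F$ is a finite sum of copies of $r^uF$. So $W_\pm$ are non-increasing endofunctors of $\cA$, and so are all the terms of the triangles
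\[
W_-\to\gamma^{\le-1}\oplus W_-\to\bigoplus_{w<0}\gamma^w,\qquad\qquad\bigoplus_{w\ge0}\gamma^w\to\gamma^{\ge0}\oplus W_+\to W_+.
\]
These are the sums of the triangles $\gamma^{\le w-1}\to\gamma^{\le w}\to\gamma^w$ for $w<0$, and $\gamma^w\to\gamma^{\ge w}\to\gamma^{\ge w+1}$ for $w\ge0$. We conclude that
\[
[\id]=[\gamma^{\le-1}]+[\gamma^{\ge0}]=\Big[\bigoplus_w\gamma^w\Big]=[\nabla r].
\]

(2) For $E\in\cD(\cZ)$, the sum $\tot_\ast E=\bigoplus_v\tot_\ast E^v$ is convergent. So
\[
r\tot_\ast E\cong\bigoplus_{v\in\bZ,\ d\ge0}r^{v-d}\tot_\ast E^v,
\]
with finitely many terms in each weight. By Proposition~\ref{P:self} and \eqref{E:sym}, the functor $r^{v-d}\tot_\ast$ maps $\cD^v$ to $\cD^{v-d}$, and it has the same class as $(\epsilon^+)^{-d}\otimes(-)$, where the superscript denotes the weight summand. Thus $\tot_\ast E\in\cA$. Moreover, $r\tot_\ast$ and $\epsilon^+\otimes(-)$ are the images, under an exact summation functor, of two objects of $\prod_{v,d}\Fun^{\mathrm{ex}}(\cD^v,\cD^{v-d})$ that have the same class in each factor. Hence $[r\tot_\ast]=\epsilon^+$. Every class in $K_0$ of a stable category is the class of an object, so the inverse of $\epsilon^+$ is represented by a functor. The last assertion now follows from (1).

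(3) We apply the above to $\cS$ as a stratum in itself, where $r=\gr_\ast$. On $\QC(\cS)^{\le w}$ we have $r^w\cong(\spf^\ast(-))^w$ by Lemma~\ref{L:top}(1), so $\nabla\cong\spf_\ast$. Let $G\in\cD(\cS)$. By Proposition~\ref{P:costandard}, $(\spf^\ast G)^u\cong(\spf^\ast\gamma^{\ge u}G)^u$ is a finite extension of the complexes $(\spf^\ast\spf_\ast r^wG)^u$. These lie in $\cD^u$ by \ref{F:center}, so $\spf^\ast$ maps $\cD(\cS)$ to $\cD(\cZ)$. The argument of (2), with \ref{F:center} in place of Proposition~\ref{P:self}, gives $[\spf^\ast\spf_\ast]=\epsilon^-$. By (1),
\[
[\spf^\ast]=[\spf^\ast\spf_\ast\gr_\ast]=\epsilon^-[\gr_\ast].
\]
Composing with $i^!:\cA\to\cD(\cS)$ finishes the proof.
\end{proof}

\begin{prop}\label{P:necessary}
Suppose $\cB$ is a Jacobson scheme. If $\tot_\ast$ maps $\Cyc(\cZ/\cB)^{<\infty}$ to $\Cyc(\cX/\cB)^{<\infty}$, then \eqref{P} holds.
\end{prop}
\begin{proof}
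Suppose \eqref{P} fails on $\cZ_\alpha$, and let $d>0$ be minimal such that $\bL^d$ is not perfect there. An almost perfect complex on a noetherian affine scheme is perfect if its fibers at all closed points are bounded. So there are a field $k$ and a finite type morphism $z:\Spec(k)\to\cZ_\alpha$ such that $z^\ast\bL^d$ is unbounded. Since $\cB$ is Jacobson, $\rho z$ is finite. Hence $z_\ast k$ is a cycle, and its summand $E=(z_\ast k)^d$ is a highest weight cycle.

By assumption and Lemma~\ref{L:cycles}, $r^0\tot_\ast E$ is a cycle. In the filtration of Proposition~\ref{P:self}, the piece with $n=0$ vanishes. The pieces with $n\ge2$ are cycles, by \eqref{E:sym} and the minimality of $d$. So the remaining piece $\uHom(\bL^d[1],E)$ is a cycle. But \ref{F:base} gives
\[
\rho_\ast\uHom(\bL^d,E)\cong\rho_\ast\uHom(\bL^d,z_\ast k)\cong(\rho z)_\ast\big((z^\ast\bL^d)^\vee\big),
\]
which is unbounded. This is a contradiction.
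\end{proof}

\subsection{Coherent complexes}\label{S:coherent}

We now make no assumption on the cotangent complex. Define
\[
\DCoh(\cX)^\wedge:=\Gamma^{-1}\big({\textstyle\prod'}\,\cC_\alpha\big),\qquad\cC_\alpha=\DCoh_{\cS_\alpha}(\cX_{\le\alpha})^\wedge,
\]
and let $\DCoh(\cZ)^\wedge$ be $\cD(\cZ)$ for the coefficient system $\cD^w_\alpha=\DCoh(\cZ_\alpha)^w$.

Let $\Uloc$ be the universal finitary localizing invariant \cite{BGT}. It preserves filtered colimits and takes Verdier sequences to exact triangles. By \cite[Thm.~1.9]{RSW} it also preserves countable products.

\begin{thm}\label{T:coherent}
Assume Hypothesis~\ref{H}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\tot_\ast$ maps $\DCoh(\cZ)^\wedge$ to $\DCoh(\cX)^\wedge$ and induces an isomorphism
\[
\Uloc(\DCoh(\cZ)^\wedge)\xrightarrow{\ \cong\ }\Uloc(\DCoh(\cX)^\wedge).
\]
\item Let $F\in\DCoh(\cX)$ be a highest weight complex, which is automatic if $\cX$ is quasi-compact or $m=\infty$. Then $F\in\DCoh(\cX)^\wedge$, the series \eqref{E:lambda} define a class $\lambda(F)\in K_0(\DCoh(\cZ)^\wedge)$, and $[F]=\tot_\ast\lambda(F)$.
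\end{enumerate}
\end{thm}

For nonconnective $K$-theory, the proof below works with \cite{KW} in place of \cite{RSW}. When $\cX$ is quasi-compact, both categories are $\Perf(\cX)$-modules and $\tot_\ast$ is linear, so we obtain an isomorphism of $K(\Perf(\cX))$-modules.

\begin{lem}\label{L:complete}
Let $\cA_0\supset\cA_1\supset\cdots$ be small thick subcategories of a cocomplete stable $\infty$-category. Suppose that $\bigoplus_{k\ge n}F_k\in\cA_n$ whenever $F_k\in\cA_k$ for all $k\ge n$. Then $\Uloc(\cA_0)\cong\lim_n\Uloc(\cA_0/\cA_n)$.
\end{lem}
\begin{proof}
We must show that $\lim_n\Uloc(\cA_n)=0$. Let $s$ be the endofunctor of $\prod_n\cA_n$ given by $(sF)_n=F_{n+1}$. Because $\Uloc$ preserves countable products, the limit is the fiber of $1-\Uloc(s)$. By hypothesis $t=\bigoplus_{k\ge0}s^k$ is an endofunctor of $\prod_n\cA_n$, and $t\cong\id\oplus st\cong\id\oplus ts$. So $\Uloc(t)$ is inverse to $1-\Uloc(s)$.
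\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:coherent}]
(1) First fix a stratum and an integer $v$. By Lemmas~\ref{L:criterion} and \ref{L:members} we have a functor
\begin{equation}\label{E:bounded}
\tot_\ast:\prod_{w\le v}\DCoh(\cZ_\alpha)^w\longrightarrow\cC_\alpha^{\le v}.
\end{equation}
Filter both sides by the subcategories of objects of weight $\le v-n$, for $n\ge0$. Both filtrations satisfy the hypothesis of Lemma~\ref{L:complete}. The functor respects them, and by Proposition~\ref{P:quotient} it is an equivalence on the quotients of consecutive steps. By induction on $n$, it induces an isomorphism on $\Uloc$ of the quotients by the $n$-th steps. Lemma~\ref{L:complete} now shows that $\Uloc$ inverts \eqref{E:bounded}.

It follows that $\Uloc$ inverts the product over $\alpha$ of the functors \eqref{E:bounded}, for any sequence of bounds $(v_\alpha)$. Take the filtered union over all sequences with $v_\alpha<m$ for almost all $\alpha$. We find that $\Uloc$ inverts $\DCoh(\cZ)^\wedge\to\prod'\cC_\alpha$. The claim follows from Lemma~\ref{L:reduction}.

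(2) Lemma~\ref{L:members} shows that $\Gamma_\alpha F\in\cC_\alpha$ for all $\alpha$, which gives the assertions about membership. By Lemma~\ref{L:reduction} and the compatibility of $K_0$ with products, it suffices to prove the formula on one stratum, in $K_0(\cC^{\le v})$ for any $v$ with $\Gamma_\alpha F\in\cC^{\le v}$. The complex $\Gamma_\alpha F$ is bounded, so we may replace it by one of its homology sheaves $M\in\cC^{\le v}$.

An element of $p^\ast M$ of weight $>v-n$ is killed by $I_+^n$, so $M/M[\cI^n]\in\cC^{\le v-n}$. Let $G$ be the sheaf $\bigoplus_{n\ge0}M[\cI^{n+1}]/M[\cI^n]$ on $\cS$. We have an exact sequence of convergent sums
\[
0\to i_\ast G\to\bigoplus_{n\ge0}M/M[\cI^n]\to\bigoplus_{n\ge1}M/M[\cI^n]\to0,
\]
and hence $[M]=[i_\ast G]$.

Now let $\cC_\cS$ be the completion for $\cS$ as a stratum in itself. By Lemma~\ref{L:criterion}, $G\in\cC_\cS^{\le v}$ and $i_\ast$ maps $\cC_\cS$ to $\cC$. The functor $\gr_\ast$ is non-increasing and $\gr_\ast\spf_\ast\cong\id$. So Corollary~\ref{C:generation} shows that $\gr_\ast$ takes objects of $\cC_\cS$ to complexes with weight summands in $\DCoh(\cZ_\alpha)$. On $K_0(\cC_\cS^{\le v})$ it is a left inverse of the isomorphism induced by \eqref{E:bounded} for $\cS$, and hence it is the inverse. Therefore $[G]=[\spf_\ast\gr_\ast G]$, and $[M]=[\tot_\ast\gr_\ast G]$.

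Finally, $\gr_\ast$ commutes with the convergent sum defining $G$, and the $n$-th term has weights $\le v-n$. So the series in \eqref{E:lambda} is finite in each weight, and its sum is $[\gr_\ast G]$.
\end{proof}

\section{Applications}\label{S:applications}

\subsection{Index and wall-crossing formulas}

In this subsection $\cX$ is quasi-compact. For a cycle $F$ we write $\chi(\cX,F)=[\rho_\ast F]\in K_0(\DCoh(\cB))$. We say that the centers are \emph{cohomologically proper} if $\rho_\ast$ maps $\DCoh(\cZ)$ to $\DCoh(\cB)$. This holds, for example, if they have good moduli spaces that are proper over $\cB$.

\begin{cor}\label{C:index}
Suppose that the centers are cohomologically proper. Then $\DCoh(\cX)^\wedge\subset\Cyc(\cX/\cB)$, and for all $F\in\DCoh(\cX)$ and $P\in\Perf(\cX)$,
\begin{equation}\label{E:index}
\chi(\cX,F\otimes P)=\sum_\alpha\chi\big(\cZ_\alpha,\ \lambda_\alpha(F)\cdot[\tot_\alpha^\ast P]\big).
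\end{equation}
If in addition \eqref{P} holds, then every $F\in\DCoh(\cX)$ is a highest weight cycle, and $\lambda(F)=(\epsilon^+)^{-1}[rF]$.
\end{cor}
\begin{proof}
A complex $F$ is a finite extension of the $j_{\alpha\ast}\Gamma_\alpha F$, so for the first claim we may work with one closed stratum.

We first show that $\rho_\ast$ kills $\cQ^{<0}$ (compare \cite[Prop.~2.1.4]{HL21}). The functor $\rho_\ast$ preserves limits, and it preserves filtered colimits of complexes with a common homological upper bound. Using Postnikov truncations and then the subsheaves $M[\cI^n]$, we reduce to objects $i_\ast G$ with $G\in\QC(\cS)^{<0}$. For these, $\rho_\ast i_\ast G\cong\rho_\ast(\gr_\ast G)^0=0$ by \ref{F:base}.

The module $p^\ast P$ is a retract of a finite extension of shifts of free graded modules. By Lemma~\ref{L:weights}, $P\otimes\cQ^{<w}\subset\cQ^{<0}$ for $w\ll0$, so $\rho_\ast(P\otimes-)$ kills $\cC^{<w}$. It takes $\tot_\ast E$ to $\rho_\ast(E\otimes\tot^\ast P)$, which lies in $\DCoh(\cB)$ for $E\in\DCoh(\cZ)$. By Corollary~\ref{C:generation} it maps all of $\cC$ to $\DCoh(\cB)$. This proves the first claim, and \eqref{E:index} follows by applying $\rho_\ast(P\otimes-)$ to Theorem~\ref{T:coherent}(2).

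Assume \eqref{P}. By Corollary~\ref{C:generation} and Theorem~\ref{T:cycles}(2) with coherent coefficients, $r$ maps $\DCoh(\cX)^\wedge$ to $\DCoh(\cZ)^\wedge\subset\Cyc(\cZ/\cB)^{<\infty}$. So $F$ is a highest weight cycle by Lemma~\ref{L:cycles}, and $[rF]=[r\tot_\ast]\lambda(F)=\epsilon^+\lambda(F)$.
\end{proof}

The index formula of \cite{HL25} requires a highest weight cycle to serve as a fundamental class, and one is produced there in the quasi-smooth case in characteristic $0$. Corollary~\ref{C:index} shows that when the centers are cohomologically proper, any coherent complex will do, for instance $\cO_{\cX^\cl}$.

Now suppose $\cX$ has two $\Theta$-stratifications with cohomologically proper centers. Let $\cX^{\mathrm{ss}}_1$ and $\cX^{\mathrm{ss}}_2$ be their semistable loci, indexed by $\alpha=0$. On a semistable locus, $\lambda_0(F)$ is the class of the restriction of $F$. Subtracting the two instances of \eqref{E:index} gives
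\[
\chi(\cX^{\mathrm{ss}}_1,F)-\chi(\cX^{\mathrm{ss}}_2,F)=\sum_{\alpha>0}\chi\big(\cZ_{2,\alpha},\lambda_{2,\alpha}(F)\big)-\sum_{\alpha>0}\chi\big(\cZ_{1,\alpha},\lambda_{1,\alpha}(F)\big)
\]
for every $F\in\DCoh(\cX)$. This extends the wall-crossing formula of \cite[\S4.1]{HL25} from perfect complexes on quasi-smooth stacks to coherent complexes on stacks with arbitrary singularities.

\subsection{Examples}\label{S:examples}

Let $\cB=\cR=\Spec(k)$ for a field $k$.

\begin{ex}[Cones]
Let $A=\bigoplus_{w\ge0}A_w$ be a finitely generated graded algebra with $A_0=k$. Stratify $\cX=\Spec(A)/\Gm$ by the vertex $\cS=\cZ=B\Gm$ and its complement. The bar complex shows that $k\otimes_Ak$ is perfect in each weight. By induction on $w$, Proposition~\ref{P:self} and \eqref{E:sym} then show that each $\bL^w$ is perfect. So all of Theorem~\ref{T:cycles} applies. By contrast, $\bL_\cX$ is perfect only if $A$ is a local complete intersection \cite{Av}.
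\end{ex}

\begin{ex}[A fat point]
Let $k$ have characteristic $0$, and let $A=k[x,y]/(x,y)^2$, with $x$ of weight $1$ and $y$ of weight $-1$. Give $\cX=\Spec(A)/\Gm$ its tautological stratum. The algebra $\mathrm{Ext}^\ast_A(k,k)$ is free on two generators, so the homotopy Lie algebra of $A$ is free on two odd generators. Its dual is a shift of the fiber of $\bL_A$ at the origin. This Lie algebra is nonzero in bidegree $(n+1,n)$ for every $n$, so $\bL^1$ is not perfect.

The proof of Proposition~\ref{P:necessary} shows that the residue field, placed in weight $1$, is not a highest weight cycle on $\cX$, although it is the pushforward of one on $\cZ$. Thus the statement of \cite[Thm.~3.15]{HL25} does not extend to this stack. Theorem~\ref{T:coherent} does apply, and it gives $K_n(\DCoh(\cX)^\wedge)\cong K_n(k)(\!(q)\!)$ for $n\ge0$, where $q$ is the character of weight $-1$.
\end{ex}

\begin{ex}[Bia{\l}ynicki-Birula strata]
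Let $Y$ be any projective $k$-scheme with a linearizable $\Gm$-action, and stratify $Y/\Gm$ by attracting loci. For $n\ge0$, Theorem~\ref{T:coherent} gives
\[
G_n(Y^{\Gm})(\!(q)\!)\xrightarrow{\ \cong\ }K_n\big(\DCoh(Y/\Gm)^\wedge\big).
\]
This is the analogue of Thomason's theorem \cite{Th} in which completion at $q=0$ takes the place of inverting the elements $1-q^n$.
\end{ex}

\end{document}
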